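\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Nor}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{How Much Data Can a Budget Buy?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal with a fixed budget hires an agent to sample from an unknown distribution. The agent samples privately and sequentially, and he can fabricate data. The principal learns the true parameter at the end. She may use any interactive mechanism, including one that demands each observation as it arrives. I solve her problem in the limit of cheap observations, for every regular one-parameter model and every prior with a continuous density. If the budget would cover the cost of $N$ observations, no mechanism induces more than $(1+o(1))N/\sqrt{2\pi e}$ of them on average. A one-shot cutoff transfer attains this bound: it pays the whole budget if the agent's estimate is within one standard error of the truth. Moral hazard thus multiplies the Cram\'er--Rao bound by exactly $\sqrt{2\pi e}\approx4.13$. The proof shows how to forge data in real time.
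\end{abstract}

\section{Introduction}

Organizations often pay others to gather data. A campaign hires a pollster, a regulator hires a laboratory, and an insurer hires a firm to estimate a failure rate. The buyer can often compare the final estimate with the truth. She can rarely check how many of the reported observations were actually collected. How much data can she obtain with a given budget, and which contract obtains it?

\citet{wu} gives a sharp answer in a stylized model. The agent chooses the precision of one location-scale signal and makes one report. Under an improper uniform prior and a condition on the noise, a \emph{cutoff transfer} is optimal: the agent wins the budget if his report is near the state. An actual buyer's problem differs in three ways. Her data are votes, counts, or lifetimes. Her prior is proper. And she can ask for much more than one report. She can demand the raw data, require each observation on the day it is collected, and decide when to stop in light of what she has seen.

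There is reason to think that these instruments help. An agent who appends a fraction $\epsilon$ of simulated observations to his sample can be exposed with probability of order $\sqrt\epsilon$, which far exceeds the fraction $\epsilon$ of cost that he saves. Under Poisson learning, interim reports can strictly raise effort \citep{ll}.

In this paper, I allow all of these instruments and show that they have no first-order value. Let $N$ be the number of observations that the budget would buy if sampling were observable. My main result (Theorem~\ref{thm:main}) is that, as $N$ grows, the largest expected sample size that any mechanism can induce is
\[
\frac{N}{\sqrt{2\pi e}}\,(1+o(1))\approx 0.242\,N .
\]
The constant is the same for every regular one-parameter model and every prior with a continuous density. It is attained by a cutoff transfer that asks for one number and pays if that number is within one standard error of the truth. The same transfer minimizes the asymptotic estimation error, which is $\sqrt{2\pi e}$ times the Cram\'er--Rao bound (Theorem~\ref{thm:cr}).

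For example, suppose that a poll has a budget of \$100{,}000 and that an interview costs \$10. By the approximation above, no scheme induces more than about 2{,}420 interviews. In a close race, the best scheme pays the pollster if he is within about one percentage point of the result.

The main step is to find a deviation that works against every mechanism. The agent must hand over data before he has finished learning, and he does not know when he will be told to stop. I construct a forger who runs behind the honest agent by a constant amount of posterior variance. His reported data have, up to a negligible error, the same distribution as honest data. The only trace of the forgery is that his final estimate is further from the truth. Every mechanism therefore faces the incentive constraints of a one-shot Gaussian problem (Proposition~\ref{prop:forge}).

I then relax the assumptions. For every increasing cost function and in every dimension, cutoff transfers are optimal among mechanisms whose sample size is asymptotically deterministic (Theorem~\ref{thm:cost}). I find the exact constant for up to four parameters (Proposition~\ref{prop:dim}) and for a principal who only ever sees a validation sample (Proposition~\ref{prop:holdout}). Finally, I find the smallest expected payment that induces a given sample size (Theorem~\ref{thm:savings}). All results are limits as $N\to\infty$. I do not claim exact optimality at finite $N$.

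\subsection{Related Literature}

The closest paper is \citet{wu}, from which I take the budget constraint, the objective, and the cutoff transfer. With Gaussian noise, his implementability condition already yields the number $1/\sqrt{2\pi e}$, and the formula in my Theorem~\ref{thm:savings} is the Gaussian case of his. My contribution is that these solutions remain optimal, in the limit, for general data, for proper priors, and against all dynamic mechanisms.

\citet{osband} and \citet{clemen} study forecasters who choose a precision or a sample size. \citet{nnw} optimize over one-shot scoring rules for an expert who samples a coin, in the limit of cheap flips. \citet{lhsw}, \citet{chenyu}, and \citet{liusaona} optimize bounded scoring rules for a binary effort choice. \citet{gm} and \citet{ll} allow dynamic contracts, with a binary state and Poisson-type learning.

\citet{saig} and \citet{abjh} study delegated learning when pay depends on the performance of the delivered model. The link between budgets, total variation, and the Neyman--Pearson lemma that I use appears in \citet{saig}. \citet{fii} find asymptotically optimal cutoff contracts when the principal has rich monitoring data. Here the data belong to the agent.

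The forgery is related to the comparison of $n$ with $n+m$ observations \citep{torgersen,lecam,helgeland,mammen}, where the same Gaussian constant appears, and to sample amplification \citep{axelrod20,axelrod24}. In that work the whole sample is seen before any output is produced. I borrow from \citet{axelrod24} the idea of matching a statistic and then resampling the data conditional on it. To do so in real time, I use a coupling that is bicausal in the sense of \citet{bblz}.

\section{The Model}\label{sec:model}

A principal (she) hires an agent (he) to learn a state $\theta$ in an open set $\Theta\subset\R$. Their common prior is $\Pi$. Given $\theta$, observations $X_1,X_2,\dots$ are independent with law $P_\theta$ on a standard Borel space. Write $X_{1:n}$ for the first $n$ of them, $\Pi_n$ for the posterior given $X_{1:n}$, and $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$ for total variation distance.

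\begin{asmp}\label{ass:bvm}
There are a continuous function $I\colon\Theta\to(0,\infty)$ and $\Theta$-valued estimators $\hat\theta_n=\hat\theta_n(X_{1:n})$ such that, for $\Pi$-almost every $\theta$, under $P_\theta$,
\[
\sqrt n(\hat\theta_n-\theta)\Rightarrow\Nor(0,I(\theta)^{-1}),\qquad
\big\|\Pi_n-\Nor(\hat\theta_n,(nI(\theta))^{-1})\big\|\to0\ \text{in probability.}
\]
\end{asmp}

This is the conclusion of the Bernstein--von Mises theorem \citep[Theorem 10.1]{vdv}, with $I$ the Fisher information and $\hat\theta_n$ the posterior median. It holds if the prior has a continuous density, $I$ is continuous and positive, and at each $\theta$ the model is differentiable in quadratic mean and admits tests that are uniformly consistent against the complement of any neighborhood of $\theta$. Bernoulli, Poisson, exponential, Gaussian, logistic, Laplace, and Cauchy data all qualify.

The interaction proceeds as follows.
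\begin{enumerate}
\item The principal commits to a \emph{mechanism}: a rule for sending messages, a rule for ending the conversation, and a transfer rule. These rules may be random.
\item In each period, the agent may privately draw one observation. The two then exchange messages. Message spaces are arbitrary, and the agent is free to lie.
\item After the conversation ends, $\theta$ is revealed. The agent receives a transfer $w\in[0,1]$ that may depend on $\theta$, the transcript, and the principal's randomization.
\end{enumerate}
Until the last step, the principal learns about $\theta$ only from the agent. The bounds on $w$ express limited liability and a budget normalized to one.

Let $T$ be the number of observations that the agent draws, and let $\tau_N=T/N$. His payoff is
\[
\E[w-c(\tau_N)],
\]
where $c$ is continuous, strictly increasing, and unbounded, with $c(0)=0$. In the leading case $c(x)=x$, the budget covers exactly $N$ observations. The agent's outside option is zero, which he can also secure by drawing nothing. As in \citet{wu}, transfers can be read as utils, so risk attitudes play no role before Section~\ref{sec:savings}. Until then, the principal wants a large sample and does not value unspent money.

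\begin{defn}
An \emph{outcome sequence} consists, for each $N$, of a mechanism and a strategy whose payoff is within $\epsilon_N$ of the agent's supremum, where $\epsilon_N\to0$. Let $w_N$ be the resulting transfer. A \emph{limit outcome} is a limit in distribution $(\theta,\tau,w)$ of $(\theta,\tau_N,w_N)$ along a subsequence.
\end{defn}

Since $\E c(\tau_N)\le1+\epsilon_N$, every subsequence has a limit outcome. Allowing approximate best responses avoids questions of existence and tie-breaking. My upper bounds hold for all such responses, and so do my guarantees for cutoff transfers.

\section{Preliminary Analysis}\label{sec:prelim}

The \emph{cutoff transfer} with radius $r>0$ and prize $b>0$ asks for a single report $a\in\R$ and pays
\[
b\cdot\one\{NI(\theta)(a-\theta)^2\le r^2\}.
\]
It does not depend on the prior. The prize is $1$ unless I say otherwise.

Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function. Let $G(y)=2\Phi(\sqrt y)-1$ be the $\chi^2_1$ distribution function. An agent who draws $xN$ observations and reports efficiently wins with probability close to $G(r^2x)$. The next lemma shows that sequential sampling and strategic reporting add nothing to this.

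\begin{lem}\label{lem:cutoff}
Under the cutoff transfer $(r,b)$, every limit outcome satisfies
\[
\tau\in\arg\max_{x\ge0}\ bG(r^2x)-c(x)\quad\text{almost surely.}
\]
If the maximizer is a single point $x>0$, then $\E w_N\to bG(r^2x)$ and $\sqrt N(a-\hat\theta_{\lfloor xN\rfloor})\to0$ in probability.
\end{lem}

Two quantities will be central. The first is the constant
\[
\gamma=\max_{y>0}\,yG'(y)=\phi(1)=\frac1{\sqrt{2\pi e}},
\]
where the maximum is attained at $y=1$. The second measures how well a test can detect an inflated variance. For $\rho\ge0$ and $s\ge1$, let
\[
h_\rho(s)=\sup_{0\le f\le1}\Big[\rho\int f\,d\Nor(0,1)-\int f\,d\Nor(0,s)\Big].
\]
For $s>1$, the supremum is attained by the indicator of a set $\{|z|^2<y\}$, because the likelihood ratio is monotone in $|z|$. In particular, for some $y$,
\begin{equation}\label{eq:tv}
h_1(s)=\|\Nor(0,1)-\Nor(0,s)\|=G(y)-G(y/s)\le\gamma\log s .
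\end{equation}

\section{Characterization of the Optimal Mechanism}\label{sec:main}

\begin{thm}\label{thm:main}
Let $c(x)=x$.
\begin{enumerate}
\item Every outcome sequence satisfies $\limsup_N\E\tau_N\le\gamma$. Moreover, every limit outcome satisfies
\[
\E[\tau^2\mid\theta]\le\gamma\,\E[\tau\mid\theta],\quad\text{and hence}\quad\E[\tau\mid\theta]\le\gamma,\quad\text{almost surely.}
\]
\item Under the cutoff transfer with $r^2=1/\gamma$, $\tau_N\to\gamma$ in mean and
\[
\big(\theta,\ \sqrt{\gamma NI(\theta)}\,(a-\theta)\big)\Rightarrow(\theta,Z),
\]
where $Z$ is standard Gaussian and independent of $\theta$.
\end{enumerate}
\end{thm}

The optimal transfer pays when $|a-\theta|\le(\gamma NI(\theta))^{-1/2}$, which is one standard error at the sample size that it induces. The bound holds state by state, so the principal cannot shift effort toward the states that she cares about. It also implies that any mechanism attaining it has $\tau=\gamma$ almost surely. Random or data-dependent stopping is of no use.

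Part 2 follows quickly from Lemma~\ref{lem:cutoff}, since $G(x/\gamma)-x$ is strictly concave and has derivative zero at $x=\gamma$. I next explain part 1. I then turn to the accuracy of the estimate and to other cost functions.

\subsection{Forging Data in Real Time}

The following inequality holds for all mechanisms and all cost functions.

\begin{prop}\label{prop:forge}
Let $(\theta,\tau,w)$ be a limit outcome. For all $\Delta>0$, $\rho\ge0$, and continuous $\psi\colon\Theta\to[0,1]$,
\[
\E\Big[\psi(\theta)\Big(c(\tau)-c\Big(\frac{\tau}{1+\Delta\tau}\Big)\Big)\Big]
\le\E\Big[\psi(\theta)\big((1-\rho)w+h_\rho(1+\Delta\tau)\big)\Big].
\]
\end{prop}

For intuition only, consider Gaussian data in continuous time with a flat prior. After $x$ units of data, the posterior variance is $1/x$. Between $x$ and $x'$, the estimate moves by an independent Gaussian increment with variance $1/x-1/x'$. Now let the agent fall behind. When he is supposed to have $x$ units, he reports the estimate based on $\ell(x)$ units, where
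\[
\frac1{\ell(x)}=\frac1x+\Delta .
\]
The constant $\Delta$ cancels from the variance of every increment. His reported path therefore looks honest, and he is told to stop exactly as an honest agent would be.

The deviation shows only when $\theta$ is revealed. The final error then has variance $1/\tau+\Delta$ in place of $1/\tau$. By \eqref{eq:tv}, this costs the agent at most $\gamma\Delta\tau$ in expected transfer. It saves him $\tau-\ell(\tau)\approx\Delta\tau^2$ in linear sampling cost. Incentive compatibility requires $\E\tau^2\le\gamma\E\tau$.

The proof must overcome three obstacles. First, the agent must produce raw data, which may be discrete and need not have a low-dimensional sufficient statistic. He does so in blocks. He draws each block from its exact predictive distribution, coupled so that its effect on the estimate copies that of a shorter block of real data.

Second, he must know the real block before he starts to report the forged one, yet he can draw only one observation per period. He gets ahead by inserting a few simulated observations early on. This is the naive fabrication from the introduction, but it is used once and in an arbitrarily small amount.

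Third, under a proper prior he starts with no lag. He creates the lag in the first block, when the estimate is still so volatile that a variance of $\Delta$ goes unnoticed.

\subsection{The Accuracy of the Estimate}

If sampling were observable, the budget would buy $N$ observations and an asymptotic mean squared error of $1/(NI(\theta))$. The next theorem gives the corresponding bound under moral hazard.

\begin{thm}\label{thm:cr}
Let $c(x)=x$, and let $W\colon\Theta\to(0,\infty)$ be continuous. For every outcome sequence and all estimates $a_N$ computed from the transcript,
\[
\liminf_N\ N\,\E\big[W(\theta)(a_N-\theta)^2\big]\ge\sqrt{2\pi e}\ \E\big[W(\theta)/I(\theta)\big].
\]
Under the cutoff transfer of Theorem~\ref{thm:main}, $NW(\theta)(a-\theta)^2$ converges in distribution to a variable whose mean is the right-hand side.
\end{thm}

One transfer is thus optimal for all weights $W$, and the principal can simply use the agent's report as her estimate.

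\subsection{General Cost Functions}

For other cost functions, I compare cutoff transfers with all mechanisms whose sample size is asymptotically deterministic. These mechanisms may still use raw data and interim reports in any way.

\begin{thm}\label{thm:cost}
Suppose that an outcome sequence has $\tau_N\to x>0$ in probability and $\E w_N\to\bar w$. Then $0<\bar w<1$, and the radius $r$ defined by $G(r^2x)=\bar w$ satisfies
\begin{equation}\label{eq:static}
G(r^2x)-c(x)\ge G(r^2x')-c(x')\quad\text{for all }x'\in[0,x].
\end{equation}
Consequently, for every $b>1$, every limit outcome of the cutoff transfer $(r,b)$ has $\tau\ge x$ almost surely.
\end{thm}

No convexity is required. The arbitrarily small addition to the prize serves only to break ties.

\section{Extensions}\label{sec:ext}

\subsection{Several Parameters}\label{sec:dim}

Let $\Theta\subset\R^d$ be open, and let $I(\theta)$ in Assumption~\ref{ass:bvm} be a positive definite matrix. A cutoff transfer now pays when $N(a-\theta)^\top I(\theta)(a-\theta)\le r^2$. Let $G$ be the $\chi^2_d$ distribution function, define $h_\rho$ with spherical Gaussians on $\R^d$, and let
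\[
\gamma=\gamma_d=\max_{y>0}\,yG'(y)=dG'(d)=\frac{(d/2)^{d/2}e^{-d/2}}{\Gamma(d/2)} .
\]
Inequality \eqref{eq:tv} is unchanged.

\begin{prop}\label{prop:dim}
Lemma~\ref{lem:cutoff}, Proposition~\ref{prop:forge}, part 1 of Theorem~\ref{thm:main}, and Theorem~\ref{thm:cost} hold in every dimension. So does the bound in Theorem~\ref{thm:cr}, with loss $(a_N-\theta)^\top W(\theta)(a_N-\theta)$ for positive definite $W$ and right-hand side $\gamma_d^{-1}\E\operatorname{tr}(WI^{-1})$. If $d\le4$ and $c(x)=x$, the cutoff transfer with $r^2=d/\gamma_d$ attains both bounds, in the sense of Theorems~\ref{thm:main} and~\ref{thm:cr}.
\end{prop}

The optimal fractions for $d=1,2,3,4$ are about $0.242$, $0.368$, $0.463$, and $0.541$. At $d=5$ this cutoff fails the participation constraint, because $G(5)\approx0.584$ while $\gamma_5\approx0.610$. For $d\ge5$, Theorem~\ref{thm:cost} still applies, but I do not determine whether random sample sizes can do better.

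\subsection{A Validation Sample}

Return to $d=1$, and suppose that $\theta$ is never revealed. After the conversation, the principal instead sees a fresh sample $H$ of $\lfloor vN\rfloor$ observations, where $v>0$. The transfer may depend on $H$ in any way. Let $\hat\theta_H$ be the estimate computed from $H$, and let $x_v$ be the positive root of
\[
x(x+v)=\gamma v .
\]

\begin{prop}\label{prop:holdout}
Let $c(x)=x$. Every outcome sequence satisfies $\limsup_N\E\tau_N\le x_v$. Under the transfer that pays $1$ when $NI(\hat\theta_H)(a-\hat\theta_H)^2\le1/x_v+1/v$ and $0$ otherwise, $\tau_N\to x_v$ in mean.
\end{prop}

As $v\to\infty$, $x_v$ tends to $\gamma$. As $v\to0$, $x_v\sim\sqrt{\gamma v}$, so a small validation sample can support a much larger delegated one.

\section{The Cost of a Given Sample Size}\label{sec:savings}

Return to the model of Section~\ref{sec:model}, and suppose that the agent is risk neutral and that the principal values unspent money. She now wants to induce a given sample size at the lowest expected transfer.

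\begin{thm}\label{thm:savings}
Let $c$ be convex and differentiable, and let $x>0$. Some outcome sequence has $\tau_N\to x$ in probability if and only if $xc'(x)\le\gamma$. In that case, let $z\in(0,1]$ solve $z\phi(z)=xc'(x)$. Every such sequence satisfies
\[
\liminf_N\E w_N\ge2\Phi(z)-1\ge2c(x).
\]
The cutoff transfer with $r=z/\sqrt x$ induces $\tau_N\to x$ in probability and $\E w_N\to2\Phi(z)-1$.
\end{thm}

Whatever mechanism she uses to obtain the sample, the principal pays at least twice its cost. Under the transfer of Theorem~\ref{thm:main}, on average $24\%$ of the budget pays for data, $44\%$ is the agent's rent, and $32\%$ is not spent.

\appendix
\section{Omitted Proofs of Sections~\ref{sec:prelim} and~\ref{sec:main}}\label{app:main}

Except where noted, the proofs are written for $\Theta\subset\R^d$, in the notation of Section~\ref{sec:dim}. A scalar variance $s$ stands for $s$ times the identity, $Z$ is a standard Gaussian vector, and $\wedge$ denotes a minimum. Terms written $o(1)$ vanish as $N\to\infty$ with all other parameters fixed. I use the bounds
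\begin{equation}\label{eq:gauss}
\|\Nor(m,s)-\Nor(m',s)\|\le\frac{|m-m'|}{\sqrt s},\qquad
\|\Nor(m,s)-\Nor(m,s')\|\le\gamma\Big|\log\frac s{s'}\Big|.
\end{equation}
The second is \eqref{eq:tv}. It implies that $h_\rho$ is $\gamma$-Lipschitz on $[1,\infty)$. Also, $0\le h_\rho\le\rho$.

Fix a mechanism and a strategy $\sigma$. Collect the randomization of both in a variable $\omega$, independent of the state and the data. Suppose that $\sigma$ is fed an arbitrary stream $y=(y_1,y_2,\dots)$ in place of the observations. Let $T(y)$ be the number of terms that it requests, and let $w(\theta,y)$ be the transfer. Both also depend on $\omega$. The event $\{T(y)\le n\}$ is determined by $(y_{1:n},\omega)$. On that event, so are the transcript and the function $w(\cdot,y)$.

I call a stream \emph{genuine} if its joint law with $\theta$ is that of $X$. Given $\delta>0$, let
\[
n_0=\lfloor\delta N\rfloor,\qquad J=I(\hat\theta_{n_0})^{1/2},\qquad\zeta=\sqrt N J\theta,\qquad A_n=\sqrt N J\hat\theta_n .
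\]
Thus $\zeta$ and $A_n$ are the state and its estimate in standard units. I write $A_n(y)$ when the estimate is computed from a stream $y$.

\begin{lem}\label{lem:normal}
Let $n_0\le n\le n'$, with $n/N\to x$ and $n'/N\to x'\in(x,\infty)$.
\begin{enumerate}
\item[(a)] $\E\big\|\mathrm{Law}(\zeta\mid X_{1:n})-\Nor(A_n,1/x)\big\|\to0$.
\item[(b)] $\mathrm{Law}(A_{n'}-A_n\mid X_{1:n})$ converges weakly, in probability, to $\Nor(0,1/x-1/x')$.
\end{enumerate}
\end{lem}

\begin{proof}
The estimators are consistent and $I$ is continuous, so $J^2\to I(\theta)$ in probability. Part (a) then follows from Assumption~\ref{ass:bvm} and dominated convergence.

For (b), let $\mu_N$ be the conditional law in question. Apply (a) at $n'$ and average over the observations after the $n$th. This shows that the law of $\zeta-A_n$ given $X_{1:n}$ is within $o(1)$, in expected total variation, of $\mu_N*\Nor(0,1/x')$. By (a) at $n$, it is also within $o(1)$ of $\Nor(0,1/x)$. Hence every subsequence has a further one along which $\|\mu_N*\Nor(0,1/x')-\Nor(0,1/x)\|\to0$ almost surely. Dividing characteristic functions gives the claim.
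\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Let $g(x)=bG(r^2x)-c(x)$ and $p(x,S)=\Pr(|Z/\sqrt x-S|\le r)$. Then $p(x,0)=G(r^2x)$, and $p(x,S)$ is strictly decreasing in $|S|$.

Let $n\ge n_0$ and $n/N\to x$. I claim that
\begin{equation}\label{eq:win}
\sup_a\Big|\Pr(\text{report $a$ wins}\mid X_{1:n})-p\big(x,\sqrt NJa-A_n\big)\Big|\to0\quad\text{in probability.}
\end{equation}
Fix $\epsilon\in(0,1/2)$. With posterior probability tending to one, $(1-\epsilon)^2J^2\preceq I(\theta)\preceq(1+\epsilon)^2J^2$. On this set, the winning values of $\zeta$ lie between the two balls with center $\sqrt NJa$ and radii $r/(1\pm\epsilon)$. The Gaussian measures of these balls differ by $O(\epsilon)$, uniformly in the center. Lemma~\ref{lem:normal}(a) now gives \eqref{eq:win}.

By \eqref{eq:win} with $\delta=x$, drawing $\lfloor xN\rfloor$ observations and reporting the estimate yields $g(x)+o(1)$. Also, $g(0)=0$. So the agent's payoff is at least $\max g-o(1)$.

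For the reverse bound, fix $\beta>0$ and an integer $K$. Let $n_k=\lfloor k\beta N\rfloor$ for $k=1,\dots,K$, and use \eqref{eq:win} with $\delta=\beta$. Let $B_k$ be the event that $n_k$ is the first of these numbers with $T\le n_k$. On $B_k$, the report is determined by $(X_{1:n_k},\omega)$, and $k\beta\le\tau_N+\beta+o(1)$. Therefore
\[
\E w_N\le b\,\E G\big(r^2(\tau_N+\beta)\big)+b\Pr(T>n_K)+o(1).
\]
Pass to a subsequence with limit $\tau$, and then let $K\to\infty$ and $\beta\to0$. This gives $\limsup\E w_N\le b\,\E G(r^2\tau)$. By Fatou's lemma, $\liminf\E c(\tau_N)\ge\E c(\tau)$. Hence $\E g(\tau)\ge\max g$, which proves the first claim.

Suppose that $x>0$ is the only maximizer. Then $\tau_N\to x$ in probability. Since $\E w_N\ge g(x)+\E c(\tau_N)-o(1)$, the two bounds just obtained give $\E w_N\to bG(r^2x)$.

Finally, take $\delta=x$, $n'=\lfloor(x+\beta)N\rfloor$, and $S_N=\sqrt NJa-A_{n'}$. Since $\Pr(T\le n')\to1$, \eqref{eq:win} gives $\E p(x+\beta,S_N)\to G(r^2x)$. For any vector $S\ne0$, it follows that
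\[
\limsup_N\Pr(|S_N|>|S|)\le\frac{G(r^2(x+\beta))-G(r^2x)}{p(x+\beta,0)-p(x+\beta,S)} .
\]
The right-hand side vanishes as $\beta\to0$. By Lemma~\ref{lem:normal}(b), so does the limiting variance of $A_{n'}-A_{\lfloor xN\rfloor}$. Thus $\sqrt NJa-A_{\lfloor xN\rfloor}\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forge}]
A \emph{forger} is a procedure that outputs $Y_1,Y_2,\dots$ one term at a time and draws at most one real observation per term. It uses its own randomization, independent of $\omega$. Feeding a forger's output to $\sigma$ is a feasible strategy, because the agent then draws only in periods in which $\sigma$ requests an observation. I construct a forger in Steps 1--3. Steps 4 and 5 bound its cost and its transfer, and Step 6 takes limits.

\medskip\noindent\textbf{Step 1: Parameters.}
Let $\ell(x)=x/(1+\Delta x)$. This function is increasing and $1$-Lipschitz, with $\ell(x)\le x$ and $\ell(x)<1/\Delta$. Fix $C>0$, $\eta\in(0,1)$, and $\delta\in(0,1)$ with $\delta<\eta/(2\Delta)$. Let $L=\lfloor\eta\delta N\rfloor$. Define
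\[
x_k=\delta(1+k\eta),\qquad n_k=n_0+kL\qquad(k=0,\dots,K),
\]
where $K\ge1$ is chosen so that $x_K>C$. Block $k$ of the output consists of the terms $n_{k-1}+1,\dots,n_k$. It will imitate a stream of length $m_k$, where
\[
m_0=n_0,\quad u_0=\delta,\qquad m_k=\lfloor N\ell(n_k/N)\rfloor,\quad u_k=\ell(x_k)\quad(k\ge1).
\]
Then $n_k/N\to x_k$ and $m_k/N\to u_k$. Let $q=1/x_0-1/x_1$, so that $q\ge\eta/(2\delta)>\Delta$. Since $1/u_k=1/x_k+\Delta$ for $k\ge1$,
\begin{equation}\label{eq:var}
\frac1{u_0}-\frac1{u_1}=q-\Delta,\qquad
\frac1{u_{k-1}}-\frac1{u_k}=\frac1{x_{k-1}}-\frac1{x_k}\quad(k\ge2).
\end{equation}
For large $N$, $0<m_k-m_{k-1}\le L$ for all $k\ge1$.

\medskip\noindent\textbf{Step 2: Getting one block ahead.}
The forger first outputs $Y_{1:n_0}=X_{1:n_0}$. He then simulates $L$ observations from their predictive distribution given $X_{1:n_0}$. Let $X'$ be the stream $X$ with these inserted after position $n_0$.

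While he outputs block $k$, he draws real observations until he holds $m_k$ of them. This is feasible because $m_k-m_{k-1}\le L$. At the start of block $k$ he holds $m_{k-1}$ real observations, so he knows the first $m_{k-1}+L\ge m_k$ terms of $X'$. After block $K$ he draws nothing and outputs a fixed value.

The stream $X'$ is nearly genuine. Its first $n_1$ terms have the same marginal law as $X_{1:n_1}$. Given them, the law of $\theta$ is the posterior based on the first $n_0$ terms. The remaining terms are independent draws from $P_\theta$. Hence, by Lemma~\ref{lem:normal} and \eqref{eq:gauss},
\[
\|\mathrm{Law}(\theta,X')-\mathrm{Law}(\theta,X)\|=\E\|\Pi_{n_0}-\Pi_{n_1}\|\le\iota+o(1),
\qquad\iota=\gamma\log(1+\eta)+\sqrt{d\eta}.
\]
Here I used $x_1/x_0=1+\eta$ and $x_1q=\eta$.

The forged stream will be a function of $X'$ and independent randomization. I may therefore treat $X'$ as genuine, at the price of an error $\iota+o(1)$ in the expectation of any $[0,1]$-valued quantity. I do so in Steps 3--5 and restore the error in Step 6.

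\medskip\noindent\textbf{Step 3: Generating the blocks.}
The streams $X$, $X'$, and $Y$ share their first $n_0$ terms, and so they share $J$. Consider the increments
\[
U_k=A_{m_k}(X')-A_{m_{k-1}}(X'),\qquad V_k=A_{n_k}(Y)-A_{n_{k-1}}(Y).
\]
Let $\mu_k$ be the conditional law of $U_k$ given $X'_{1:m_{k-1}}$. Let $\nu_k$ be the conditional law that $V_k$ would have given $Y_{1:n_{k-1}}$ if $Y$ were genuine.

Let $D(\mu,\nu)$ be the minimum of $\E[1\wedge|U-V|]$ over couplings of $\mu$ and $\nu$. This is a metric for weak convergence, and a minimizing coupling can be chosen measurably in $(\mu,\nu)$ \citep[Corollaries 6.13 and 5.22]{villani}.

At the start of block $k$, the forger computes $U_k$. He draws $V_k$ from its conditional law given $U_k$ under a minimizing coupling of $\mu_k$ and $\nu_k$. He then draws block $k$ from the conditional law that a genuine block has given $Y_{1:n_{k-1}}$ and this value of $V_k$. The construction has three properties.
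\begin{enumerate}
\item[(P1)] $(Y_{1:n_K},\omega)$ has the same law as $(X_{1:n_K},\omega)$.
\item[(P2)] Given $X'_{1:m_k}$, the state is independent of $(Y_{1:n_k},\omega)$.
\item[(P3)] The gap $\Xi=\max_{k\le K}|A_{n_k}(Y)-A_{m_k}(X')|$ satisfies $\E[1\wedge\Xi]\le\Delta\sqrt{2d\delta/\eta}+o(1)$.
\end{enumerate}
By induction, $Y_{1:n_k}$ is a function of $X'_{1:m_k}$ and independent randomization. This gives (P2). It also shows that, given $(X'_{1:m_{k-1}},Y_{1:n_{k-1}})$, the law of $U_k$ is still $\mu_k$. The conditional law of $V_k$ is then $\nu_k$, so block $k$ has its genuine conditional law. This gives (P1).

For (P3), note that $\E[1\wedge|U_k-V_k|]=\E D(\mu_k,\nu_k)$. By (P1), Lemma~\ref{lem:normal}(b) applies to both streams. For $k\ge2$, \eqref{eq:var} shows that $\mu_k$ and $\nu_k$ have the same limit, so $\E D(\mu_k,\nu_k)\to0$. For $k=1$, the limit is
\[
D\big(\Nor(0,q-\Delta),\Nor(0,q)\big)\le\sqrt d\,\big(\sqrt q-\sqrt{q-\Delta}\big)\le\Delta\sqrt{d/q}\le\Delta\sqrt{2d\delta/\eta}.
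\]
Since $A_{n_0}(Y)=A_{m_0}(X')$, we have $\Xi\le\sum_k|U_k-V_k|$, and (P3) follows.

\medskip\noindent\textbf{Step 4: The forger's cost.}
Let $\Psi=\psi(\hat\theta_{n_0})$, and let $M$ be the number of real observations drawn when $\sigma$ is fed $Y$. If $T(Y)\le n_0$, then $M\le\delta N$. If $T(Y)$ lies in block $k$, then $M\le m_k\le N\ell(T(Y)/N)+L$. If $T(Y)>n_K$, then $M=m_K$. In all cases,
\begin{equation}\label{eq:count}
M/N\le\ell\big((T(Y)\wedge n_K)/N\big)+\delta\le1/\Delta+1 .
\end{equation}
By (P1), it follows that
\begin{equation}\label{eq:costbound}
\E[\Psi c(M/N)]\le\E[\Psi c(\ell(\tau_N)+\delta)].
\end{equation}

\medskip\noindent\textbf{Step 5: The forger's transfer.}
Let $B_k=\{n_{k-1}<T(Y)\le n_k\}$. Let $\tilde w$ be $w(\cdot,Y)$ regarded as a function of $\zeta$, set to zero outside the image of $\Theta$. On $B_k$, it is determined by $(Y_{1:n_k},\omega)$. By (P2) and Lemma~\ref{lem:normal}(a) applied to $X'$,
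\[
\E[\Psi\one_{B_k}w(\theta,Y)]=\E\Big[\Psi\one_{B_k}\int\tilde w\,d\Nor\big(A_{m_k}(X'),\,1/x_k+\Delta\big)\Big]+o(1).
\]
By \eqref{eq:gauss}, moving the center to $A_{n_k}(Y)$ changes the integral by at most $(1+\Delta^{-1/2})(1\wedge\Xi)$. The events $B_k$ are disjoint, so this error is incurred only once in the sum over $k$.

After this change, the expectation involves only $(Y_{1:n_k},\omega)$. By (P1), I can evaluate it with $X$ in place of $Y$, including in $B_k$ and $\tilde w$. The definition of $h_\rho$ and Lemma~\ref{lem:normal}(a) then give
\begin{align}
\E\Big[\Psi\one_{B_k}&\int\tilde w\,d\Nor(A_{n_k},1/x_k+\Delta)\Big]\notag\\
&\ge\E\Big[\Psi\one_{B_k}\Big(\rho\int\tilde w\,d\Nor(A_{n_k},1/x_k)-h_\rho(1+\Delta x_k)\Big)\Big]\notag\\
&=\E\big[\Psi\one_{B_k}\big(\rho w_N-h_\rho(1+\Delta x_k)\big)\big]+o(1).\label{eq:block}
\end{align}
On $B_k$, we have $|x_k-\tau_N|\le\delta+o(1)$.

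Two events remain. If $\sigma$ requests at most $n_0$ terms, then $\tau_N\le\delta$ and the forger receives $w_N\ge\rho w_N-h_\rho(1)$. If it requests more than $n_K$, he receives at least zero, while $\rho w_N-h_\rho\le\rho$. The latter event has probability at most $1/c(C)+o(1)$, because $n_K/N>C$ for large $N$ and $\E c(\tau_N)\le1+\epsilon_N$. Summing over all events and using the Lipschitz bound on $h_\rho$,
\begin{equation}\label{eq:paybound}
\E[\Psi w(\theta,Y)]\ge\E\big[\Psi\big(\rho w_N-h_\rho(1+\Delta\tau_N)\big)\big]-\kappa-o(1),
\end{equation}
where
\[
\kappa=\frac{\rho}{c(C)}+\gamma\Delta\delta+(1+\Delta^{-1/2})\Delta\sqrt{2d\delta/\eta}.
\]

\medskip\noindent\textbf{Step 6: Incentive compatibility.}
Consider the following deviation. The agent feeds $\sigma$ real data for the first $n_0$ requests. With probability $\Psi$ he then continues with the forger, and otherwise he continues with real data. This deviation gains at most $\epsilon_N$, so
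\[
\E\big[\Psi\big(c(\tau_N)-c(M/N)\big)\big]\le\E\big[\Psi\big(w_N-w(\theta,Y)\big)\big]+\epsilon_N .
\]
Insert \eqref{eq:costbound} and \eqref{eq:paybound}, and restore the error from Step 2. The bound \eqref{eq:count} holds on every path, so the cost term is at most $c(1/\Delta+1)$. We obtain
\begin{multline*}
\E\big[\Psi\big(c(\tau_N)-c(\ell(\tau_N)+\delta)\big)\big]
\le\E\big[\Psi\big((1-\rho)w_N+h_\rho(1+\Delta\tau_N)\big)\big]\\
+\kappa+\big(1+c(1/\Delta+1)\big)\iota+o(1).
\end{multline*}
By consistency, $\Psi-\psi(\theta)\to0$ in probability. Let $N\to\infty$ along the subsequence that defines the limit outcome. Fatou's lemma applies to $\Psi c(\tau_N)$, and all other integrands are bounded and continuous. Now let $\delta\to0$, then $\eta\to0$, and then $C\to\infty$. All error terms vanish, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho=1$ in Proposition~\ref{prop:forge}. By \eqref{eq:tv} and $\log(1+\Delta\tau)\le\Delta\tau$,
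\[
\E\Big[\psi(\theta)\frac{\tau^2}{1+\Delta\tau}\Big]\le\gamma\,\E[\psi(\theta)\tau].
\]
The right-hand side is finite, since $\E\tau\le1$. Letting $\Delta\downarrow0$ gives $\E[\psi(\theta)\tau^2]\le\gamma\E[\psi(\theta)\tau]$ for all $\psi$. Hence $\E[\tau^2\mid\theta]\le\gamma\E[\tau\mid\theta]$, and Jensen's inequality gives $\E[\tau\mid\theta]\le\gamma$.

It remains to rule out rare, very large samples. The agent could stop drawing after $\lfloor CN\rfloor$ observations and feed $\sigma$ a fixed value from then on. This saves at least $\E(\tau_N-C)_+$ and loses at most $\Pr(\tau_N>C)$. Thus
\begin{equation}\label{eq:ui}
\E(\tau_N-C)_+\le\Pr(\tau_N>C)+\epsilon_N\le1/C+o(1).
\end{equation}
Every limit outcome has $\E[\tau\wedge C]\le\gamma$, so $\limsup_N\E\tau_N\le\gamma+1/C$ for every $C$. This proves part 1.

For part 2, let $d=1$. The function $G(x/\gamma)-x$ is strictly concave, and its derivative at $x=\gamma$ is $G'(1)/\gamma-1=0$. By Lemma~\ref{lem:cutoff}, $\tau_N\to\gamma$ in probability, and by \eqref{eq:ui} also in mean. The same lemma gives $\sqrt N(a-\hat\theta_{\lfloor\gamma N\rfloor})\to0$ in probability. The limit law of the report then follows from Assumption~\ref{ass:bvm}.
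\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Let $\mathcal L_N=N(a_N-\theta)^\top W(\theta)(a_N-\theta)$. Pass to a subsequence along which $\E\mathcal L_N$ tends to its lower limit and the outcomes converge. For $Q>0$, define
\[
f_Q(\theta,x)=\E_Z\big[Q\wedge\big(Z^\top I(\theta)^{-1/2}W(\theta)I(\theta)^{-1/2}Z/x\big)\big].
\]
Take $\beta$, $K$, $n_k$, and $B_k$ as in the proof of Lemma~\ref{lem:cutoff}. On $B_k$, the estimate is determined by $(X_{1:n_k},\omega)$. By consistency, replacing $W(\theta)$ with $W(\hat\theta_{n_k})$ changes $\mathcal L_N$ by a factor that tends to one in probability.

By the inequality of \citet{anderson}, a translate of a symmetric convex set has no more centered Gaussian measure than the set itself. Under a Gaussian posterior, the expected truncated loss is therefore smallest at the center. Lemma~\ref{lem:normal}(a) now gives
\[
\E[\one_{B_k}(Q\wedge\mathcal L_N)]\ge\E[\one_{B_k}f_Q(\theta,k\beta)]-o(1).
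\]
On $B_k$ we have $k\beta\le\tau_N+\beta+o(1)$, and $f_Q$ decreases in $x$. Summing over $k$,
\[
\liminf_N\E\mathcal L_N\ge\E\big[f_Q(\theta,\tau+\beta)\one\{\tau<K\beta\}\big].
\]
Let $K\to\infty$, $Q\to\infty$, and $\beta\to0$. The right-hand side increases to $\E[\operatorname{tr}(WI^{-1})/\tau]$. By Jensen's inequality and Theorem~\ref{thm:main}, $\E[1/\tau\mid\theta]\ge1/\gamma$. This proves the bound. The claim about the cutoff transfer follows from part 2 of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Fix $x'\in(0,x)$, and let $s=x/x'$. Proposition~\ref{prop:forge} with $\psi=1$ and $\Delta=1/x'-1/x$ gives
\begin{equation}\label{eq:np}
c(x)-c(x')\le(1-\rho)\bar w+h_\rho(s)\quad\text{for all }\rho\ge0 .
\end{equation}
Let $\phi_s$ be the density of $\Nor(0,s)$. If $\bar w=1$, the right-hand side equals $1-\int(\rho\phi_1)\wedge\phi_s$. This tends to zero as $\rho\to\infty$, contradicting $c(x)>c(x')$. Hence $\bar w<1$. The agent's payoff is at least $-\epsilon_N$, so $\bar w\ge c(x)>0$. Thus $r$ is well defined.

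Choose $\rho$ equal to the value of $\phi_s/\phi_1$ at $|z|^2=r^2x$. The supremum that defines $h_\rho(s)$ is then attained on $\{|z|^2<r^2x\}$, so $h_\rho(s)=\rho\bar w-G(r^2x')$. Substituting into \eqref{eq:np} gives \eqref{eq:static}. The case $x'=0$ follows by continuity.

If $b>1$ and $x'<x$, then \eqref{eq:static} and $G(r^2x)>G(r^2x')$ imply $bG(r^2x)-c(x)>bG(r^2x')-c(x')$. Lemma~\ref{lem:cutoff} gives the last claim.
\end{proof}

\section{Omitted Proofs of Sections~\ref{sec:ext} and~\ref{sec:savings}}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Appendix~\ref{app:main} proves everything except attainment. Let $r^2=d/\gamma_d=1/G'(d)$ and $y=r^2x$. The agent's limit objective is $G(y)-yG'(d)$. I show that $y=d$, which corresponds to $x=\gamma_d$, is its unique maximizer.

For $d\le2$, $G'$ is strictly decreasing and the claim is immediate. For $d=3,4$, $G'$ rises from zero to its mode at $d-2$ and then falls. The only local maximizers are therefore $0$ and $d$. The value at $0$ is zero. The value at $d$ is $G(d)-\gamma_d$, which is positive: $G(3)>0.60>0.47>\gamma_3$ for $d=3$, and $G(4)=1-3e^{-2}>4e^{-2}=\gamma_4$ for $d=4$. Now argue as in part 2 of Theorem~\ref{thm:main}.
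\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holdout}]
\textbf{The upper bound.}
Averaging the transfer over $H$ given $\theta$ produces a mechanism of the baseline model with the same expected payoffs. Apply the proof of Proposition~\ref{prop:forge} to it, with $\rho=1$ and $\psi=1$. I claim that the final bound in \eqref{eq:block} remains a valid lower bound when $h_1(1+\Delta x_k)$ is replaced by $h_1(1+\Delta x_kv/(x_k+v))$.

Write $n=n_k$ and $x=x_k$. Let $R$ be the density of $\Nor(0,1/x+\Delta)$ with respect to $\Nor(0,1/x)$, and let $R_Q=R\wedge Q$. Let $w_N$ denote the actual transfer, which on $B_k$ is determined by $(X_{1:n},H,\omega)$. By Lemma~\ref{lem:normal}(a), the left-hand side of \eqref{eq:block} is at least
\[
\E[\one_{B_k}w_NR_Q(\zeta-A_n)]-o(1).
\]
The pooled sample $(X_{1:n},H)$ is a genuine sample of size $n'=n+\lfloor vN\rfloor$. Let $V=A_{n'}-A_n$ be computed from it, and let $\bar R_Q(V)=\E_ZR_Q(V+Z/\sqrt{x+v})$. By Lemma~\ref{lem:normal}(a) at $n'$, the last expectation equals $\E[\one_{B_k}w_N\bar R_Q(V)]+o(1)$.

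Now $w_N\bar R_Q\ge w_N-(1-\bar R_Q)_+$. By Lemma~\ref{lem:normal}(b), the conditional law of $V$ given $(X_{1:n},\omega)$ tends to that of a variable $V_\infty\sim\Nor(0,1/x-1/(x+v))$. The left-hand side of \eqref{eq:block} is therefore at least
\[
\E[\one_{B_k}w_N]-\Pr(B_k)\,\E\big(1-\bar R_Q(V_\infty)\big)_+-o(1).
\]

To evaluate the middle term, let $\xi\sim\Nor(0,1/x)$ and $\xi'\sim\Nor(0,1/v)$ be independent, and realize $V_\infty$ as $\frac v{x+v}(\xi+\xi')$. Then $\xi$ given $V_\infty$ has law $\Nor(V_\infty,1/(x+v))$. As $Q\to\infty$, $\bar R_Q(V_\infty)$ increases to $\E[R(\xi)\mid V_\infty]$. This is the likelihood ratio of $V_\infty$ when the variance of $\xi$ is raised by $\Delta$. That change multiplies the variance of $V_\infty$ by $1+\Delta xv/(x+v)$. Hence $\E(1-\bar R_Q(V_\infty))_+$ decreases to $h_1(1+\Delta xv/(x+v))$, which proves the claim.

The map $x\mapsto xv/(x+v)$ is $1$-Lipschitz and vanishes at zero, so the rest of the proof of Proposition~\ref{prop:forge} is unchanged. Letting $\Delta\downarrow0$ as in Theorem~\ref{thm:main} gives
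\[
\E\tau^2\le\gamma\,\E\Big[\frac{\tau v}{\tau+v}\Big].
\]
Let $m=\E\tau$. Jensen's inequality on both sides gives $m^2\le\gamma mv/(m+v)$, and so $m\le x_v$. By \eqref{eq:ui}, $\limsup_N\E\tau_N\le x_v$.

\medskip\noindent\textbf{Attainment.}
Let $n\ge n_0$ and $n/N\to x$. Write
\[
\sqrt NJ\hat\theta_H-A_n=(\zeta-A_n)+\sqrt NJ(\hat\theta_H-\theta).
\]
Given $X_{1:n}$, the first term is asymptotically $\Nor(0,1/x)$. Given $(\theta,X_{1:n})$, the second is asymptotically $\Nor(0,1/v)$, by Assumption~\ref{ass:bvm}. The conditional law of the sum given $X_{1:n}$ thus tends to $\Nor(0,1/x+1/v)$, in probability. The limit is continuous, so the convergence is uniform over intervals. Also, $I(\hat\theta_H)/J^2\to1$ in probability.

Hence \eqref{eq:win} holds with $xv/(x+v)$ as the first argument of $p$. By the proof of Lemma~\ref{lem:cutoff}, every limit $\tau$ maximizes $G(y(x))-x$, where $y(x)=r^2xv/(x+v)$ and $r^2=1/x_v+1/v$. This objective is strictly concave, with derivative
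\[
y(x)G'(y(x))\frac v{x(x+v)}-1 .
\]
Since $y(x_v)=1$ and $G'(1)=\gamma$, the derivative vanishes at $x_v$. So $\tau_N\to x_v$ in probability, and by \eqref{eq:ui} also in mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:savings}]
Suppose that $\tau_N\to x$ in probability. Pass to a subsequence along which $\E w_N$ tends to its lower limit $\bar w$. Let $r$ be the radius from Theorem~\ref{thm:cost}, and let $z'=r\sqrt x$. Taking the left derivative in \eqref{eq:static} at $x$ gives $z'\phi(z')\ge xc'(x)$.

The function $z\phi(z)$ is strictly increasing on $[0,1]$ and has its maximum $\gamma$ at $1$. Hence $xc'(x)\le\gamma$ and $z'\ge z$. It follows that
\[
\bar w=2\Phi(z')-1\ge2\Phi(z)-1\ge2z\phi(z)=2xc'(x)\ge2c(x),
\]
where the last step uses convexity and $c(0)=0$.

Conversely, let $xc'(x)\le\gamma$. Since $c$ is convex and strictly increasing, $c'(x)>0$, and so $z$ exists. With $r=z/\sqrt x$, the function $x'\mapsto G(r^2x')-c(x')$ is strictly concave and has derivative zero at $x$. Lemma~\ref{lem:cutoff} gives $\tau_N\to x$ in probability and $\E w_N\to2\Phi(z)-1$.
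\end{proof}

\end{document}
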